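\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IE}{\mathbb E}
\newcommand{\fh}{\mathfrak h}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf On the parabolic Whittaker function\\ of the affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We construct the parabolic Whittaker function of the affine Grassmannian of $SL_N$ as a limit of Mellin-Barnes integrals. It is an entire function, equal to a lattice sum of Nekrasov partition functions with an arbitrary negative ratio $\epsilon_1/\epsilon_2$. We prove that it is, up to normalization, the Laplace transform of an explicit functional of $N$ Brownian motions, and we find its asymptotic at strong coupling.
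\end{abstract}

\section*{Introduction}

Gerasimov, Lebedev and Oblezin \cite{GLO} attached to the Grassmannian ${\rm Gr}_{m,N}$ a parabolic Whittaker function, meant to encode its equivariant Gromov-Witten invariants. Oblezin \cite{O} wrote this function as a Mellin-Barnes integral and found its leading terms: there is one for each torus fixed point, weighted by a product of Gamma-functions over the tangent weights. For finite-dimensional flag varieties this picture is now established in all Lie types, by means of Rietsch's mirror \cite{R}, \cite{LT}, \cite{C1}, \cite{C2}. Each fixed point contributes a power series with poles in the equivariant parameters. The Gamma-weighted sum of these series is entire, positive and rapidly decreasing.

For the affine Grassmannian the power series at a fixed point is Nekrasov's instanton partition function of pure gauge theory \cite{B}, \cite{NY}. The fixed points form a lattice, so the Whittaker function should be a lattice sum of the kind introduced by Nekrasov and Okounkov \cite{NO}, with $\epsilon_1/\epsilon_2=-\theta<0$. For $\theta=1$ such sums are tau functions and Fredholm determinants \cite{GIL}, \cite{BGT}, \cite{GGH}. For general $\theta$ there is no determinantal structure, and there are small denominators: if $\theta$ is irrational, the denominators of the instanton series vanish on a dense set of real parameters. This range is not covered by the convergence theorems of \cite{FM}, \cite{ABT}.

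Here we show that for all $N\geq2$ and all $\theta>0$ the lattice sum behaves as in finite dimensions. It is a limit of Mellin-Barnes integrals, and all its poles cancel (Theorem 1.1). It is the Laplace transform of an explicit $(2N-1)$-fold integral of exponentials of Brownian motions, whose moments are the instanton coefficients (Theorem 1.2). It decays at strong coupling at an explicit rate (Theorem 1.3). We treat only $SL_N$; other simple groups are not covered by our proofs.

Several ingredients are known. Our finite-dimensional integral is a hemisphere partition function in the sense of \cite{HR}, and termwise relations between vortex and instanton series appear in the physics literature \cite{AHS}, \cite{KS}. We also use the Baxter operators of \cite{GLO2}, the Bump-Stade identity \cite{S}, the geometric RSK correspondence \cite{OSZ}, and O'Connell's diffusion \cite{OC}. The instanton series is an irregular $W_N$-conformal block \cite{SV}, here of central charge at most $N-1$. Thus Theorem 1.2 may be compared with the probabilistic construction of Virasoro blocks of central charge greater than $25$ in \cite{GRSS}.

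Section 1 contains the definitions and the three theorems. They are proved in Sections 2, 3 and 4 respectively.

\section{The Whittaker function and its integral representations}

Fix $N\geq2$ and $\theta>0$. Let $\fh=\{\la\in\IC^N|\,\sum\la_j=0\}$, with the bilinear form $(\la,\mu)=\sum\la_j\mu_j$, and let $Q=\fh\cap\IZ^N$. The affine Weyl group $\mathfrak S_N\ltimes\theta Q$ acts on $\fh$.

Let $Y=(Y^1,\ldots,Y^N)$ be a tuple of partitions with $|Y|$ boxes in total. A prime denotes the transposed partition. For the box $(s,r)$ in row $s$ and column $r$ of $Y^j$ put
$$
E_{jl}(s,r)=\la_l-\la_j+\theta\bigl((Y^l)'_r-s+1\bigr)+Y^j_s-r .
$$
The instanton partition function with $(\epsilon_1,\epsilon_2)=(\theta,-1)$ is
\begin{equation}\label{Z}
Z(\la,x)=\sum_{d\geq0}Z_d(\la)e^{dx}=\sum_Y\frac{e^{|Y|x}}{e_Y(\la)},\qquad
e_Y(\la)=\prod_{j,l=1}^N\ \prod_{\square\in Y^j}E_{jl}(\square)\bigl(\theta-1-E_{jl}(\square)\bigr).
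\end{equation}

We need a double Gamma-function. Let $\psi=\Gamma'/\Gamma$, and define $g$ on $\Re z>0$ by
$$
g'''(z)=-\sum_{m\geq0}\psi''(z+m\theta),\qquad g(z+\theta)-g(z)=\log\Gamma(z),\qquad g(\theta)=0 .
$$
The first condition implies the second up to a linear function, which is removed by the choice of the integration constants. The function $G=e^g$ extends to an entire function with $G(z+\theta)=\Gamma(z)G(z)$, and its zeros are real. Since $g'''=O(1/|z|)$ and $g'(z+\theta)-g'(z)=\psi(z)$, we have
\begin{equation}\label{g2}
g''(z)=\theta^{-1}\log z+O(1/|z|),\qquad \Re z\geq1 .
\end{equation}
Put
$$
c(\la)=\prod_{j\neq l}G(\theta+\la_j-\la_l)^{-1}.
$$
This is a regularized product of $\Gamma(\la_j-\la_l+s\theta)$ over $s\geq1$, that is, over the positive real affine roots outside the Levi subalgebra. The analog of the sum over fixed points in \cite[Theorem 1.2]{O}, with all corrections included, is
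\begin{equation}\label{Psi}
\Psi_\la(x)=\sum_{\mu\in\la+\theta Q}c(\mu)\,e^{x(\mu,\mu)/2\theta}\,Z(\mu,x).
\end{equation}
We call it the parabolic Whittaker function of the affine Grassmannian.

For $k\geq1$ and $\la\in\IC^N$ consider the Mellin-Barnes integral
\begin{equation}\label{I}
I_k(\la,t)=\frac1{k!\,(2\pi i)^k}\int\limits_{(\epsilon+i\IR)^k}\!d\ga\ \,t^{-\sum\ga_a}\,
\frac{\prod\limits_{a=1}^k\prod\limits_{j=1}^N\Gamma(\ga_a-\la_j)}{\prod\limits_{a\neq b}\Gamma(\ga_a-\ga_b)}\,
\prod_{a,b=1}^k\Gamma(\ga_a-\ga_b+\theta),
\end{equation}
where $\epsilon>\max\Re\la_j$. Without the last product this is the integral of \cite{O}. By the Stirling formula it converges for $|\Im\log t|<\pi N/2$, and it is entire in $\la$. For $\la\in\fh$ and an integer $M\geq1$ put
\begin{equation}\label{PsiM}
\begin{gathered}
L=(M+1)\theta,\qquad t=e^xL^{-N},\\
\Psi^{(M)}_\la(x)=G(L)^{-N^2}\,t^{-\theta NM(M-1)/2}\,\bigl(tL^{-N}\bigr)^{(\la,\la)/2\theta}\,I_{NM}(\la,t).
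\end{gathered}
\end{equation}

\begin{te}
The series \eqref{Psi} converges absolutely when the numbers $\Im\la_j$ are pairwise distinct. Its sum extends to an entire function of $(\la,x)\in\fh\times\IC$, invariant under the affine Weyl group. Moreover,
$$
\Psi_\la(x)=\lim_{M\to\infty}\Psi^{(M)}_\la(x)
$$
locally uniformly for $\la\in\fh$ and $|\Im x|<\pi N/2$.
\end{te}

From now on $\Psi_\la(x)$ denotes this entire function. For real $\la$ let $B_1,\ldots,B_N$ be independent standard Brownian motions with drifts $\la_1,\ldots,\la_N$, started at $0$. With $s_0=0$ and $s_N=\tau$ put
$$
A^+(\tau)=\int\limits_{0<s_1<\ldots<s_{N-1}<\tau}\exp\Bigl(\sum_{q=1}^N\bigl(B_q(s_q)-B_q(s_{q-1})\bigr)\Bigr)\,ds_1\cdots ds_{N-1}.
$$
This is the partition function of the O'Connell-Yor polymer. Let $A^-(\tau)$ be the same integral with $(B_1,\ldots,B_N)$ replaced by $(-B_N,\ldots,-B_1)$, and define
\begin{equation}\label{X}
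X=\int_0^\infty e^{-\theta\tau}A^+(\tau)A^-(\tau)\,d\tau .
\end{equation}

\begin{te}
Let $\la\in\fh$ be real, with $\kappa:=\theta-\max|\la_j-\la_l|>0$. Then $X$ is almost surely finite, and for real $x$
\begin{equation}\label{Laplace}
\Psi_\la(x)=c(\la)\,e^{x(\la,\la)/2\theta}\ \IE\exp(-e^xX).
\end{equation}
If $d<\kappa$ is a positive integer and $\la$ is not a pole of $Z_1,\ldots,Z_d$, then
\begin{equation}\label{moments}
\IE X^d=(-1)^d\,d!\,Z_d(\la).
\end{equation}
\end{te}

For example, let $N=2$, $b=B_1-B_2$ and $a=\la_1-\la_2$. Then
$$
X=\int_0^\infty e^{-\theta\tau-b(\tau)}\Bigl(\int_0^\tau e^{b(s)}ds\Bigr)^2d\tau .
$$
For $|a|<\theta-1$ direct integration gives $\IE X=2/\bigl(\theta((\theta-1)^2-a^2)\bigr)$, which is $-Z_1(\la)$.

By the affine Weyl invariance, Theorem 1.2 describes $\Psi_\la$ for a dense open set of real $\la$. In particular $\Psi_\la(x)\geq0$ for all real $\la$ and $x$. The series \eqref{Psi} is an expansion at $x\to-\infty$. At the other end we have the following.

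\begin{te}
Let $\la\in\fh$ be real, with $\la_j-\la_l\notin\theta\IZ$ for $j\neq l$. Then
$$
\log\Psi_\la(x)=-\frac{N^2}{\theta}\,e^{x/N}\bigl(1+o(1)\bigr),\qquad x\to+\infty .
$$
\end{te}

Below $C$ denotes positive constants, which may change from line to line.

\section{The Mellin-Barnes integral and its limit}

Put
$$
H_L(z)=\frac{G(L+z)}{G(L)}\exp\Bigl(-zg'(L)-\frac{z^2}{2\theta}\log L\Bigr),\qquad
\delta=\delta(\la)=\min\Bigl(1,\ \min_{j\neq l}|\Im(\la_j-\la_l)|\Bigr).
$$

\begin{prop}
If $\delta(\la)>0$, then
\begin{multline}\label{expansion}
\Psi^{(M)}_\la(x)=\sum_{n,Y}c(\mu)\,e^{x(\mu,\mu)/2\theta}\,\frac{e^{|Y|x}}{e_Y(\mu)}\\
\times\prod_{j,l=1}^N\Bigl[H_L(\la_j-\mu_l)\prod_{(s,r)\in Y^l}\Bigl(1+\frac{\la_j-\mu_l-\theta s+r-1}{L}\Bigr)\Bigr].
\end{multline}
Here $n\in Q$ satisfies $n_l\leq M$ for all $l$, we put $\mu=\la+\theta n$, and $Y^l$ has at most $M-n_l$ rows.
\end{prop}

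\subsection{Proof of Proposition 2.1}

The right side of \eqref{expansion} converges locally uniformly, by Lemma 2.1 below. So we may assume that $t>0$ and that $\Re(\la_j-\la_l)\notin\IZ+\theta\IZ$ for $j\neq l$.

\medskip\noindent{\bf 2.1.1.} We first find which residues contribute. The integrand of \eqref{I} is
$$
\Gamma(\theta)^k\prod_aw(\ga_a)\prod_{a<b}D(\ga_a-\ga_b),\qquad w(\ga)=t^{-\ga}\prod_j\Gamma(\ga-\la_j),
$$
where
$$
D(z)=\frac{\Gamma(\theta+z)\Gamma(\theta-z)}{\Gamma(z)\Gamma(-z)}=D_0(z)\,\frac{\sin\pi z}{\sin\pi(z-\theta)},\qquad
D_0(z)=\frac{z\,\Gamma(z+\theta)}{\Gamma(z+1-\theta)} .
$$
The function $D$ is even and holomorphic for $|\Re z|<\theta$, and $D(0)=0$. The function $D_0$ is holomorphic and of polynomial growth for $\Re z\geq0$.

Move all the contours to the left \emph{together}, so that no pole of $D(\ga_a-\ga_b)$ is met. When they cross a simple pole $p$ of $w$, at most one variable takes a residue, because $D(0)=0$. The choice of this variable turns $1/k!$ into $1/(k-1)!$. What remains is an integral of the same form in $k-1$ variables, with $w(\ga)$ replaced by $w(\ga)D(\ga-p)$, and we go on moving its contours.

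Call a sequence $\la_j-(s-1)\theta-d_s$, $1\leq s\leq m$, with integers $0\leq d_1\leq\ldots\leq d_m$, a $j$-string of length $m$. Let $P$ be a union of $j$-strings of lengths $m_j\geq0$, one for each $j$. The sines telescope along each string, and we get
\begin{equation}\label{wP}
w_P(\ga):=w(\ga)\prod_{p\in P}D(\ga-p)
=t^{-\ga}\prod_{j=1}^N\frac{\pi}{\sin\pi(\ga-\la_j+m_j\theta)\,\Gamma(1+\la_j-\ga)}\ \prod_{p\in P}D_0(p-\ga).
\end{equation}
To the left of all points of $P$ this function has at most simple poles, at $\ga=\la_j-m_j\theta-d$ with $d\in\IZ$. They have distinct real parts. If $m_j=0$, the poles with $d<0$ are cancelled by $1/\Gamma(1+\la_j-\ga)$. If $m_j>0$, the poles with $d<d_{m_j}$ are cancelled by the factor $D_0$ of the last point of the string. Hence every new residue prolongs one string. Each union of strings arises once, its points being taken in the order of decreasing real parts.

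Stop at $\Re\ga=-R$, where $R\in R_0+\IZ$ and $-R_0\notin\Re\la_j-s\theta+\IZ$ for all $j$ and $0\leq s\leq k$. On this line \eqref{wP} gives $|w_P(\ga)|\leq C|w(\ga)|(1+|\ga|)^C$. The integral of $|w|$ against any fixed power of $1+|\ga|$ over this line tends to zero as $R\to\infty$. Also by \eqref{wP}, the iterated residue at $P$ is at most
$$
C\prod_{p\in P}(1+|p|)^C\,|t^{-p}|\prod_j|\Gamma(1+\la_j-p)|^{-1},
$$
which is summable over $P$. Therefore all terms that still contain an integration tend to zero. Thus $I_k$ is the sum of the iterated residues over the unions of strings with $k$ points.

\medskip\noindent{\bf 2.1.2.} We now compute these residues. Let the strings have lengths $k_j$, and put $b_j=\la_j-k_j\theta$. Read from the left, the $j$-string consists of the points $b_j+s\theta-Y^j_s$, $1\leq s\leq k_j$, where $Y^j$ is a partition with at most $k_j$ rows. Denote the residue by ${\rm Res}_Y$. By \eqref{wP} it is continuous in $\theta$, so we may assume that $\theta$ is irrational.

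Near such a point the integrand is a holomorphic unit divided by $k$ linear forms in the displacements of the variables. These forms are the displacement of the rightmost point of each string, and the differences of the displacements of neighbors in a string. They do not depend on $Y$. Hence ${\rm Res}_Y/{\rm Res}_\emptyset$ is the limit of the ratio of the two integrands at equal displacements.

We compute in the group ring of $\IC$, with basis $[z]$ and involution $[z]^*=[-z]$. Put
$$
q_1=[\theta],\quad q_2=[-1],\quad \mathsf A=\sum_j[\la_j],\quad \mathsf W=\sum_j[b_j],\quad
\mathsf K=\sum_j\sum_{(s,r)\in Y^j}[b_j]\,q_1^{s-1}q_2^{r-1}.
$$
For $\mathsf S=\sum[\ga_a]$ let $\mathsf T=\mathsf S\mathsf A^*+(q_1-1)\mathsf S\mathsf S^*$. The integrand is $t^{-\sum\ga_a}$ times the product of $\Gamma$ over the weights of $\mathsf T+k$, taken with their multiplicities. At the point labelled by $Y$ one has
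$$
\mathsf S=\frac{q_1(\mathsf A-\mathsf U)}{q_1-1},\qquad \mathsf T_Y=\mathsf S\mathsf U^*,\qquad\text{where}\quad
\mathsf U=\mathsf W-(1-q_1)(1-q_2)\mathsf K .
$$
In particular $\mathsf T_\emptyset=\sum_{j,l}\sum_{s=1}^{k_j}[b_j-b_l+s\theta]$, and the $k$ remaining factors are Gamma-functions with a pole of residue $1$ at zero. Take $k=NM$ and $k_j=M-n_j$, so that $b_j=\mu_j-M\theta$. We obtain
\begin{equation}\label{vacuum}
{\rm Res}_\emptyset=t^{\frac{(\mu,\mu)-(\la,\la)}{2\theta}+\frac{\theta NM(M-1)}2}\prod_{j,l}\prod_{s=1}^{k_j}\Gamma(\mu_j-\mu_l+s\theta),
\end{equation}
and the product here equals $c(\mu)\prod_{j,l}G(L+\la_j-\mu_l)$.

Next, $\Gamma(z-m)/\Gamma(z)=1/((z-1)\cdots(z-m))$. It follows that ${\rm Res}_Y/{\rm Res}_\emptyset$ is $t^{|Y|}$ divided by the product of the weights of
$$
\frac{\mathsf T_\emptyset-\mathsf T_Y}{q_2^{-1}-1}
=\bigl(\mathsf W\mathsf K^*+q_1q_2\mathsf K\mathsf W^*-(1-q_1)(1-q_2)\mathsf K\mathsf K^*\bigr)-\mathsf A\mathsf K^* .
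$$
The bracket is the tangent character of the instanton moduli space at $Y$. The product of its weights is $e_Y(\mu)$, see \cite[Theorem 2.11]{NY}. The weights of $\mathsf A\mathsf K^*$ are $L+\la_j-\mu_l-\theta s+r-1$ with $(s,r)\in Y^l$. Finally,
$$
\sum_{j,l}(\la_j-\mu_l)=0,\qquad \sum_{j,l}(\la_j-\mu_l)^2=N\bigl((\la,\la)+(\mu,\mu)\bigr).
$$
Substitution into \eqref{PsiM} gives \eqref{expansion}. $\Box$

\subsection{Proof of Theorem 1.1}

For a partition $y$ let $h(y)=\prod_{\square\in y}(a+\theta\ell+\theta)(a+\theta\ell+1)$, where $a$ and $\ell$ are the arm and the leg of the box. By \cite[Section 4]{NY},
\begin{equation}\label{hook}
\sum_yz^{|y|}/h(y)=e^{z/\theta}.
\end{equation}

\begin{lem}
Let $(\la,x)$ range over a compact set, with $\delta>0$. Uniformly in $M$, the term $(n,Y)$ of \eqref{expansion} is bounded by
$$
\delta^{-C(1+|n|)}\exp\Bigl(C(1+|n|^2)-\frac{\theta}{2N}|n|^2\log(2+|n|)\Bigr)\cdot
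\frac{(C\delta^{2-2N})^{|Y|}}{\prod_jh(Y^j)} .
$$
The sum of these bounds over all $n\in Q$ and all $Y$ is at most $\exp(C\delta^{2-2N})$.
\end{lem}

\emph{Proof.} We treat the three kinds of factors separately.

(a) Put $z=\la_j-\la_l$ and $m=n_j-n_l$, where $j\neq l$. The ratio $G(\theta+z)/G(\theta+z+m\theta)$ equals $\prod_{s=1}^m\Gamma(z+s\theta)^{-1}$ if $m\geq0$, and $\prod_{s=0}^{|m|-1}\Gamma(z-s\theta)$ if $m<0$. By the Stirling and reflection formulas, the factor with index $s$ is at most $C\delta^{-1}\exp(Cs-\theta s\log(2+s))$. Moreover $|G(\theta+z)|^{-1}\leq C\delta^{-C}$. Since $\max|n_j-n_l|\geq|n|/\sqrt N$, the first factor of the asserted bound dominates $|c(\mu)e^{x(\mu,\mu)/2\theta}|$.

(b) Put $z=\la_j-\mu_l$. We claim that $|H_L(z)|\leq\exp C(1+|z|^2)$. We have $|z|\leq CL$ and $\Re(L+z)\geq-C$. The claim is clear for bounded $L$, so let $L\geq2$. If $\Re(L+z)\geq1$, then
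\begin{equation}\label{H}
\log H_L(z)=z^2\int_0^1(1-u)\bigl(g''(L+uz)-\theta^{-1}\log L\bigr)du .
\end{equation}
Here $\Re(1+uz/L)\geq1-u$, so by \eqref{g2} the bracket is $O(1+|\log(1-u)|)$. This gives the claim. If $\Re(L+z)<1$, then $L+z$ is bounded and $L\leq C(1+|z|)$. Adding a suitable constant to $z$ reduces us to the previous case, at the cost of a factor $\exp O(L\log L)$.

(c) We have $|n_l|\leq NM$, and each $Y^l$ has at most $NM$ rows. So a box $(s,r)$ contributes at most $C(1+(r-1)/M)^N$ to the last product in \eqref{expansion}. A box with arm $a$ contributes $2N-2$ factors with $j\neq l$ to $e_Y(\mu)$. Each of them equals $\pm a+O(M)$ and has imaginary part of modulus at least $\delta$. Hence each has modulus at least $C^{-1}\delta(1+a/M)$. In every row $a$ and $r-1$ run through the same values, and $2N-2\geq N$. The factors of $e_Y(\mu)$ with $j=l$ give $\pm\prod h(Y^j)$. This proves the bound.

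The last assertion follows from \eqref{hook} and $|n|\,|\log\delta|\leq|n|^2+\log^2\delta$. $\Box$

\medskip
To cross the set $\delta=0$ we use a special case of a theorem of Domar \cite{D}.

\begin{lem}
Let $U\subset\fh$ be open and $A,p>0$. The holomorphic functions on $U$ that satisfy $\log|f|\leq A\delta^{-p}$ are uniformly bounded on each compact subset of $U$.
\end{lem}

\emph{Proof.} There is $\eta>0$ such that $\{\delta<\eta r\}$ fills at most a quarter of any ball of radius $r\leq1$. For large $b$ put $r(b)=\eta^{-1}(4A/b)^{1/p}$. In a ball of radius $r(b)$, the subharmonic function $v=\log^+|f|$ is at most $b/4$ outside that quarter. So if $v\geq b$ at the center, the mean value inequality gives a point of the ball where $v\geq2b$.

Given a compact set, choose $b$ so large that $\sum_{i\geq0}r(2^ib)$ is less than its distance to the complement of $U$. If $v\geq b$ at a point of this set, then by iteration $v$ is unbounded on a compact subset of $U$. This is impossible. $\Box$

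\medskip
By \eqref{g2} and \eqref{H}, $H_L(z)\to1$ as $M\to\infty$. So \eqref{expansion} converges termwise to \eqref{Psi}. By Lemma 2.1 the series \eqref{Psi} converges absolutely for $\delta>0$, is entire in $x$, and is locally bounded by $\exp(C\delta^{2-2N})$. By dominated convergence it is the limit of $\Psi^{(M)}_\la(x)$ when $\delta>0$ and $|\Im x|<\pi N/2$.

The functions $\Psi^{(M)}$ are holomorphic on $\fh\times\{|\Im x|<\pi N/2\}$. By Lemmas 2.1 and 2.2 they are locally uniformly bounded there. They converge on a dense set, hence locally uniformly.

The Taylor coefficients $f_m(\la)$ of the limit at $x=0$ are entire in $\la$. For $\la$ in a bounded set and any $R$, the Cauchy inequality applied to \eqref{Psi} gives $R^m|f_m|\leq\exp(C_R\delta^{2-2N})$. By Lemma 2.2 the functions $R^mf_m$ are locally uniformly bounded. Thus $\sum f_m(\la)x^m$ is entire on $\fh\times\IC$. The invariance is evident from \eqref{Psi}. $\Box$

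\section{The Givental-type integral and the Brownian functional}

We rewrite \eqref{I} as an integral of a positive function over arrays on a cylinder. Then we cut the cylinder along a helix and obtain a rectangle.

\subsection{The integral on a cylinder}

On $\IR_+^k$ we use the measure $d^\times y=\prod dy_a/y_a$, and we write $\pi(y)=\prod y_a$. The Baxter kernel is
$$
\mathcal Q_\alpha(y,z)=\Bigl(\frac{\pi(z)}{\pi(y)}\Bigr)^\alpha
\exp\Bigl(-\sum_{a=1}^k\frac{z_a}{y_a}-\sum_{a=1}^{k-1}\frac{y_{a+1}}{z_a}\Bigr).
$$

\begin{prop}
For $\la\in\IR^N$ and $t>0$, with $y^{(N)}=t\,y^{(0)}$,
\begin{equation}\label{cyl}
I_k(\la,t)=\int e^{-1/y^{(0)}_k}\,\pi(y^{(0)})^{-\theta}\prod_{j=1}^N\mathcal Q_{-\la_j}\bigl(y^{(j-1)},y^{(j)}\bigr)\,d^\times y^{(0)}\cdots d^\times y^{(N-1)} .
\end{equation}
\end{prop}

\emph{Proof.} Let $W_\ga(y)$ be the $\mathfrak{gl}_k$-Whittaker function, normalized as in \cite[Section 2]{OSZ}. It satisfies $W_\ga(ty)=t^{-\sum\ga_a}W_\ga(y)$ and $W_{\ga+(\theta,\ldots,\theta)}=\pi(y)^{-\theta}W_\ga$. For $\ga\in i\IR^k$ one has $W_{-\ga}=\overline{W_\ga}$ and $|W_\ga|\leq W_0$. We use three known facts, see \cite{GLO2}, \cite{S} and \cite[Sections 2, 3]{OSZ}.
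\begin{enumerate}
\item The map $f\mapsto\int fW_\ga\,d^\times y$ extends to an isometry from $L^2(\IR_+^k)$ to $L^2(i\IR^k,dm)$, where
$dm=d\ga\big/\bigl(k!(2\pi i)^k\prod_{a\neq b}\Gamma(\ga_a-\ga_b)\bigr)$.
\item For $\alpha>0$ and $\ga\in i\IR^k$,
$$
\int\mathcal Q_\alpha(y,z)W_{-\ga}(z)\,d^\times z=\prod_a\Gamma(\alpha+\ga_a)\,W_{-\ga}(y),
$$
$$
\int W_\ga(y)\mathcal Q_\alpha(y,z)\,d^\times y=\prod_a\Gamma(\alpha+\ga_a)\,W_\ga(z).
$$
\item If $\Re(\ga_a+\ga'_b)>0$ for all $a,b$, then $\int e^{-1/y_k}W_\ga W_{\ga'}\,d^\times y=\prod_{a,b}\Gamma(\ga_a+\ga'_b)$.
\end{enumerate}

Adding a constant $u$ to all $\la_j$ multiplies both sides of \eqref{cyl} by $t^{-ku}$. So we may assume that all $\la_j<0$. Let $\mathcal K$ be the kernel of $\mathcal Q_{-\la_1}\cdots\mathcal Q_{-\la_N}$, and $\mathcal K'$ that of $\mathcal Q_{-\la_2}\cdots\mathcal Q_{-\la_N}$. In logarithmic coordinates each $\mathcal Q_{-\la_j}$ is dominated by a bounded integrable convolution kernel. Hence $\mathcal Q_{-\la_1}(y,\cdot)$ and $\mathcal K'(\cdot,ty)$ are square integrable. By fact 2 they are also integrable against $W_0$. Facts 1 and 2 therefore give, for every $y$,
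$$
\mathcal K(y,ty)=\int t^{-\sum\ga_a}\prod_{a,j}\Gamma(\ga_a-\la_j)\,|W_\ga(y)|^2\,dm(\ga).
$$
Integrate this against $e^{-1/y_k}\pi(y)^{-\theta}d^\times y$. By fact 3, $|W_\ga|^2$ integrates to $\prod_{a,b}\Gamma(\ga_a-\ga_b+\theta)$, and we obtain \eqref{I}. The Fubini theorem applies because \eqref{I} converges absolutely. $\Box$

\subsection{Cutting the cylinder}

The geometric RSK correspondence is a bijection $(w_{pq})\mapsto(T_{pq})$ of the set of $k\times N$ matrices with positive entries. It has the following properties \cite[Section 3]{OSZ}. It preserves the measure $d^\times$, and
\begin{equation}\label{energy}
\sum_{p,q}\frac1{w_{pq}}=\frac1{T_{11}}+\sum_{p>1,\,q}\frac{T_{p-1,q}}{T_{pq}}+\sum_{p,\,q>1}\frac{T_{p,q-1}}{T_{pq}} .
\end{equation}
If $(p,q)$ lies in the last row or the last column and $r\leq\min(p,q)$, then
\begin{equation}\label{paths}
T_{pq}T_{p-1,q-1}\cdots T_{p-r+1,q-r+1}=\sum\ \prod w_{p'q'} .
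\end{equation}
The sum is over $r$-tuples of disjoint directed lattice paths from $(1,1),\ldots,(1,r)$ to $(p,q-r+1),\ldots,(p,q)$, and the product is over the visited cells.

Let $k=NM$, and let $\la$ be as in Theorem 1.2. For $1\leq p\leq k$ and $1\leq q\leq N$ put
$$
m_p=\theta\bigl(M+1-\lceil p/N\rceil\bigr),\qquad \nu_q=\la_{N+1-q},
$$
and read the index of $\la_p$ modulo $N$.

\begin{prop}
Let the $1/w_{pq}$ be independent standard Gamma random variables with shape parameters $m_p+\la_p-\nu_q$, and put $X_M=L^{-N}\sum_{p=1}^kT_{pN}/T_{p1}$. Then for real $x$
\begin{equation}\label{finite}
\Psi^{(M)}_\la(x)=c(\la)\,e^{x(\la,\la)/2\theta}\prod_{j,l}H_L(\la_j-\la_l)\cdot\IE\exp(-e^xX_M).
\end{equation}
\end{prop}

\emph{Proof.} In \eqref{cyl} extend the variables by $y^{(j+N)}=ty^{(j)}$, and put $T_{pq}=y^{(p-q)}_{k+1-p}$. Then $T_{p,q-N}=tT_{pq}$, and we take the $T_{pq}$ with $1\leq q\leq N$ as integration variables. The terms in the exponent of \eqref{cyl} are those on the right side of \eqref{energy}, together with the terms $T_{p0}/T_{p1}=tT_{pN}/T_{p1}$. So their sum is $\sum1/w_{pq}+e^xX_M$.

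It remains to rewrite the monomial factor. Let $R_p$ and $C_q$ be the products of the entries of $w$ in row $p$ and in column $q$. By \eqref{paths}, the product of the entries of $T$ on the diagonal through $(p,N)$ is $R_1\cdots R_p$. On the diagonal through $(k,q)$ it is $C_1\cdots C_q$. Now $\pi(y^{(j)})=\prod_pT_{p,p-j}$. Collecting the diagonals with $p-q\equiv j\pmod N$, we get for $0\leq j\leq N$
$$
\pi(y^{(j)})=t^{Mj-NM(M-1)/2}\ C_1\cdots C_{N-j}\prod_{i=0}^{M-1}\bigl(R_1\cdots R_{j+iN}\bigr).
$$
Using $\sum\la_j=0$ and $C_1\cdots C_N=R_1\cdots R_k$, we find
$$
\pi(y^{(0)})^{-\theta}\prod_{j=1}^N\Bigl(\frac{\pi(y^{(j)})}{\pi(y^{(j-1)})}\Bigr)^{-\la_j}
=t^{\theta NM(M-1)/2}\prod_{p,q}w_{pq}^{-(m_p+\la_p-\nu_q)} .
$$
The shape parameters are the positive numbers $s\theta+\la_j-\la_l$ with $1\leq s\leq M$ and $1\leq j,l\leq N$. Thus $I_{NM}$ is $\IE\exp(-e^xX_M)$ times the right side of \eqref{vacuum} with $n=0$. This gives \eqref{finite}. $\Box$

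\subsection{Proof of Theorem 1.2}

Both $\Psi_\la$ and $c(\la)$ are symmetric in $\la$. So to prove \eqref{Laplace} it is enough to show that $X_M$ converges in law to the functional \eqref{X} built from Brownian motions with drifts $\nu_1,\ldots,\nu_N$. Put
$$
\tau_p=\sum_{r\leq p}\frac1{m_r},\qquad \tilde m_p=m_p\exp\frac{\la_p-1/2}{m_p},\qquad \xi_{pq}=\log(\tilde m_pw_{pq}).
$$
The $\xi_{pq}$ are independent. By the asymptotics of $\psi$ and its derivatives, $\xi_{pq}$ has mean $\nu_q/m_p+O(m_p^{-2})$, variance $1/m_p+O(m_p^{-2})$, and fourth moment $O(m_p^{-2})$. Summing the harmonic series gives
$$
(m_p/L)^N=e^{-\theta\tau_p+O(1/m_p)}.
$$
In particular $m_p\to\infty$ uniformly on any bounded range of $\tau_p$. By the invariance principle, the walks $S_q(\tau_p)=\sum_{r\leq p}\xi_{rq}$ converge in law, on bounded time intervals, to independent Brownian motions with drifts $\nu_q$.

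Formula \eqref{paths} with $r=1$ gives $T_{pN}=(\tilde m_1\cdots\tilde m_p)^{-1}U^+_p$, where
$$
U^+_p=\sum_{1=p_0\leq p_1\leq\ldots\leq p_N=p}\frac1{\tilde m_{p_1}\cdots\tilde m_{p_{N-1}}}
\exp\Bigl(\sum_{q=1}^N\ \sum_{p_{q-1}\leq r\leq p_q}\xi_{rq}\Bigr).
$$
Suppose that $p+N-1\leq k$. Apply \eqref{paths} at $(p+N-1,N)$ with $N-1$ paths and with $N$ paths, and divide. Only the cells missed by the $N-1$ paths remain. This gives $1/T_{p1}=\tilde m_1\cdots\tilde m_{p+N-1}U^-_p$, where
$$
U^-_p=\sum_{0=p_0<p_1<\ldots<p_N=p+N}\frac1{\tilde m_{p_1}\cdots\tilde m_{p_{N-1}}}
\exp\Bigl(-\sum_{q=1}^N\ \sum_{p_{q-1}<r<p_q}\xi_{r,N+1-q}\Bigr).
$$
For the last $N-1$ values of $p$, the same formula for $1/T_{p1}$ holds with $N$ replaced by $k-p+1$, and there $m_p=\theta$. Altogether
\begin{equation}\label{Riemann}
X_M=\sum_{p=1}^k\frac1{m_p}\,e^{-\theta\tau_p+O(1/m_p)}\,U^+_pU^-_p .
\end{equation}
The $U_p^\pm$ are Riemann sums for $A^\pm(\tau_p)$ along the walks $S_q$. Hence for each fixed $R$ the part of \eqref{Riemann} with $\tau_p\leq R$ converges in law to $\int_0^Re^{-\theta\tau}A^+A^-d\tau$.

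To control the rest, fix $\varepsilon>0$. The sums $\sum_pm_p^{-2}$ are bounded, and ${\rm Var}\,S_q(\tau_p)\leq C\tau_p$. The Kolmogorov inequality on the ranges $\tau_p\leq2^i$, $i\geq0$, then shows that the random variables
$$
K_M=\max_{p,q}\bigl(|S_q(\tau_p)-\nu_q\tau_p|-\varepsilon\tau_p\bigr)^+
$$
are tight. With $C$ independent of $\varepsilon\leq1$ and of $M$, we have
$$
e^{-\theta\tau_p}U^+_pU^-_p\leq e^{C(1+K_M)}(1+\tau_p)^{2N-2}e^{(C\varepsilon-\kappa)\tau_p}.
$$
Choose $\varepsilon$ with $C\varepsilon<\kappa$. Then the part of \eqref{Riemann} with $\tau_p>R$ tends to zero in probability as $R\to\infty$, uniformly in $M$. The same estimate for the Brownian motions shows that $X<\infty$. So $X_M\to X$ in law, and \eqref{Laplace} follows from \eqref{finite} and Theorem 1.1.

We turn to the moments. Let $0\neq n\in Q$, and let $m$ be the sum of its positive coordinates. Then $(n,n)\geq2m$, and so $(\la,n)+\theta(n,n)/2\geq m\kappa\geq\kappa$. Choose $d'$ with $d<d'<\min(\kappa,d+1)$. Let $\Pi$ be a common denominator of $Z_1,\ldots,Z_d$ with $\Pi(\la)\neq0$. For $x\leq0$ consider the entire functions
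$$
\la'\ \longmapsto\ e^{-d'x}\,\Pi(\la')\Bigl(c(\la')^{-1}e^{-x(\la',\la')/2\theta}\,\Psi_{\la'}(x)-\sum_{i=0}^dZ_i(\la')e^{ix}\Bigr).
$$
For $\la'$ near $\la$, all exponentials in the series of this function have modulus at most one. By Lemma 2.1 at $x=0$ it is bounded by $\exp(C\delta(\la')^{2-2N})$, uniformly in $x\leq0$. By Lemma 2.2 its values at $\la$ are bounded. Thus
$$
\IE e^{-uX}=\sum_{i=0}^dZ_i(\la)u^i+O(u^{d'}),\qquad u\downarrow0 .
$$
Taking the $d$-th difference gives $u^{-d}\,\IE(1-e^{-uX})^d\to(-1)^dd!\,Z_d(\la)$. Now \eqref{moments} follows by monotone convergence. $\Box$

\section{Asymptotic of $\Psi_\la(x)$ at strong coupling}

\emph{Proof of Theorem 1.3.} By the affine Weyl invariance we may assume that $\la_1>\ldots>\la_N>\la_1-\theta$. Put $\rho=e^{x/N}$. By Theorem 1.2 we have to show that
$$
\rho^{-1}\log\IE\exp(-\rho^NX)\longrightarrow-N^2/\theta .
$$

Let $A_r(\tau)$ be the partition function of $r$ disjoint O'Connell-Yor paths from $(0,1),\ldots,(0,r)$ to $(\tau,N-r+1),\ldots,(\tau,N)$. Define $\varphi(\tau)\in\IR^N$ by $\varphi_1+\ldots+\varphi_r=\log A_r$. Then $A^+=A_1$ and $A^-=A_{N-1}/A_N$. Put
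$$
V(y)=\sum_{q=1}^{N-1}e^{y_{q+1}-y_q},\qquad V_0(\tau,y)=\rho^Ne^{-\theta\tau+y_1-y_N},
$$
so that $\rho^NX=\int_0^\infty V_0(\tau,\varphi(\tau))\,d\tau$. The sum $V+V_0$ is the periodic Toda potential, and the inequality of means gives
\begin{equation}\label{AMGM}
V+V_0\geq N\rho\,e^{-\theta\tau/N}.
\end{equation}
Equality holds when all the gaps $y_{q+1}-y_q$ are equal to $\log\rho-\theta\tau/N$. The integral of the right side over $\tau>0$ is $N^2\rho/\theta$.

We use the following result, see \cite[Theorem 3.1]{OC} and \cite[Section 2]{BO}. The process $\varphi(\tau)$, $\tau>0$, is a diffusion. Started at $y$, its law is that of a Brownian motion $\beta$ with drift $\la$ started at $y$, weighted by the density
\begin{equation}\label{Doob}
\frac1{u(y)}\exp\Bigl(-\int_0^\infty V(\beta)\,d\tau\Bigr),\qquad
u(y)=\IE_y\exp\Bigl(-\int_0^\infty V(\beta)\,d\tau\Bigr)\in(0,1].
\end{equation}

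We need two estimates. First, $A_r(\tau)$ is an integral over a polytope of volume ${\rm const}\cdot\tau^{r(N-r)}$. So for small $\tau$, outside an event of probability at most $Ce^{-1/(C\tau)}$, we have $\sup_{[0,\tau]}|B|\leq1$ and therefore
\begin{equation}\label{small}
\varphi_{q+1}(s)-\varphi_q(s)=-2\log s+O(1),\qquad 0<s\leq\tau .
\end{equation}
Second,
\begin{equation}\label{u}
u(y)^{-1}\leq C\exp\bigl(CV(y)^{3/5}\bigr).
\end{equation}
Indeed, $u$ is bounded below on each set $\{V\leq C\}$, since the gaps of $\beta$ have negative drifts. For large $v=V(y)$, require every gap of $\beta$ to follow, within distance $1$, the linear path that decreases it by $\log v$ in time $v^{-1/2}$. By the Cameron-Martin formula this event has probability at least $\exp(-Cv^{1/2}\log^2v)$. On it the integral of $V$ over this time is at most $Cv^{1/2}$, and $V\leq C$ at the end. This proves \eqref{u}.

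\medskip\noindent{\bf Upper bound.} Fix $\varepsilon>0$ and put $\tau_0=\rho^{-11/10}$. Let $\sigma$ be the first time $\tau\geq\tau_0$ at which $V(\varphi(\tau))\leq\rho^{8/5}$. By \eqref{small}, $V(\varphi(\tau_0))\leq C\rho^{11/5}$ outside an event of probability at most $C\exp(-\rho^{11/10}/C)$. So \eqref{Doob} and \eqref{u} give
$$
\mathbb P(\sigma>\varepsilon)\leq C\exp(-\rho^{11/10}/C)+C\exp\bigl(C\rho^{33/25}-(\varepsilon-\tau_0)\rho^{8/5}\bigr).
$$
This decays faster than any exponential in $\rho$. On the event $\sigma\leq\varepsilon$, apply the strong Markov property at $\sigma$, together with \eqref{Doob}, \eqref{AMGM} and \eqref{u}:
$$
\IE\bigl[e^{-\rho^NX};\,\sigma\leq\varepsilon\bigr]\leq C\exp\Bigl(C\rho^{24/25}-\frac{N^2}{\theta}\rho\,e^{-\theta\varepsilon/N}\Bigr).
$$
Letting $\rho\to\infty$ and then $\varepsilon\to0$ gives the upper bound.

\medskip\noindent{\bf Lower bound.} Now put $\tau_0=\rho^{-1/2}$ and $\tau_1=(N/\theta)\log\rho$. By \eqref{small}, with probability at least $1/2$ all gaps of $\varphi(\tau_0)$ equal $\log\rho+O(1)$, and $\int_0^{\tau_0}V_0\,d\tau\leq C\rho^{1/2}$. By \eqref{Doob} and $u\leq1$, it is enough to bound from below the expectation of $\exp\bigl(-\int_{\tau_0}^\infty(V+V_0)\,d\tau\bigr)$ for $\beta$ started at such a point at time $\tau_0$.

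Require the gaps of $\beta$ to differ from $\log\rho-\theta\tau/N$ by at most a fixed constant on $[\tau_0,\tau_0+\varepsilon]$, and by at most $\varepsilon$ on $[\tau_0+\varepsilon,\tau_1]$. This event has probability at least $\rho^{-C_\varepsilon}$, since $\tau_1=O(\log\rho)$. On it
$$
\int_{\tau_0}^{\tau_1}(V+V_0)\,d\tau\leq C\varepsilon\rho+e^{N\varepsilon}\frac{N^2}{\theta}\rho .
$$
At time $\tau_1$ all $N$ terms of $V+V_0$ are bounded. Their logarithms have the negative drifts $\la_{q+1}-\la_q$ and $\la_1-\la_N-\theta$. Hence the remaining time contributes a factor bounded below by a positive constant. Letting $\rho\to\infty$ and then $\varepsilon\to0$ gives the lower bound. $\Box$

\begin{thebibliography}{GRSS}

\bibitem[AHS]{AHS} M. Aganagic, N. Haouzi, S. Shakirov, \emph{$A_n$-triality}, arXiv:1403.3657.

\bibitem[ABT]{ABT} P. Arnaudo, G. Bonelli, A. Tanzini, \emph{On the convergence of Nekrasov functions}, Ann. Henri Poincar\'e 25 (2024).

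\bibitem[BO]{BO} F. Baudoin, N. O'Connell, \emph{Exponential functionals of Brownian motion and class-one Whittaker functions}, Ann. Inst. H. Poincar\'e Probab. Statist. 47 (2011).

\bibitem[BGT]{BGT} G. Bonelli, A. Grassi, A. Tanzini, \emph{Seiberg-Witten theory as a Fermi gas}, Lett. Math. Phys. 107 (2017).

\bibitem[B]{B} A. Braverman, \emph{Instanton counting via affine Lie algebras I: equivariant $J$-functions of (affine) flag manifolds and Whittaker vectors}, arXiv:math/0401409.

\bibitem[C1]{C1} C. H. Chow, \emph{The $D_\hbar$-module mirror conjecture for flag varieties}, arXiv:2311.15523.

\bibitem[C2]{C2} C. H. Chow, \emph{Gamma conjecture I for flag varieties}, arXiv:2501.13221.

\bibitem[D]{D} Y. Domar, \emph{On the existence of a largest subharmonic minorant of a given function}, Ark. Mat. 3 (1957).

\bibitem[FM]{FM} G. Felder, M. M\"uller-Lennert, \emph{Analyticity of Nekrasov partition functions}, Comm. Math. Phys. 364 (2018).

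\bibitem[GIL]{GIL} O. Gamayun, N. Iorgov, O. Lisovyy, \emph{How instanton combinatorics solves Painlev\'e VI, V and IIIs}, J. Phys. A 46 (2013).

\bibitem[GGH]{GGH} P. Gavrylenko, A. Grassi, Q. Hao, \emph{Connecting topological strings and spectral theory via non-autonomous Toda equations}, arXiv:2304.11027.

\bibitem[GLO]{GLO} A. Gerasimov, D. Lebedev, S. Oblezin, \emph{Parabolic Whittaker functions and topological field theories I}, Commun. Number Theory Phys. 5 (2011).

\bibitem[GLO2]{GLO2} A. Gerasimov, D. Lebedev, S. Oblezin, \emph{Baxter operator and Archimedean Hecke algebra}, Comm. Math. Phys. 284 (2008).

\bibitem[GRSS]{GRSS} P. Ghosal, G. Remy, X. Sun, Y. Sun, \emph{Probabilistic conformal blocks for Liouville CFT on the torus}, Duke Math. J. 173 (2024).

\bibitem[HR]{HR} K. Hori, M. Romo, \emph{Exact results in two-dimensional $(2,2)$ supersymmetric gauge theories with boundary}, arXiv:1308.2438.

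\bibitem[KS]{KS} P. Koroteev, A. Sciarappa, \emph{On elliptic algebras and large-$n$ supersymmetric gauge theories}, J. Math. Phys. 57 (2016).

\bibitem[LT]{LT} T. Lam, N. Templier, \emph{The mirror conjecture for minuscule flag varieties}, Duke Math. J. 173 (2024).

\bibitem[NY]{NY} H. Nakajima, K. Yoshioka, \emph{Instanton counting on blowup. I. 4-dimensional pure gauge theory}, Invent. Math. 162 (2005).

\bibitem[NO]{NO} N. Nekrasov, A. Okounkov, \emph{Seiberg-Witten theory and random partitions}, in: The Unity of Mathematics, Progr. Math. 244, Birkh\"auser, 2006.

\bibitem[O]{O} S. Oblezin, \emph{On parabolic Whittaker functions}, arXiv preprint, November 2010.

\bibitem[OC]{OC} N. O'Connell, \emph{Directed polymers and the quantum Toda lattice}, Ann. Probab. 40 (2012).

\bibitem[OSZ]{OSZ} N. O'Connell, T. Sepp\"al\"ainen, N. Zygouras, \emph{Geometric RSK correspondence, Whittaker functions and symmetrized random polymers}, Invent. Math. 197 (2014).

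\bibitem[R]{R} K. Rietsch, \emph{A mirror symmetric construction of $qH^*_T(G/P)_{(q)}$}, Adv. Math. 217 (2008).

\bibitem[SV]{SV} O. Schiffmann, E. Vasserot, \emph{Cherednik algebras, $W$-algebras and the equivariant cohomology of the moduli space of instantons on $\mathbb A^2$}, Publ. Math. IH\'ES 118 (2013).

\bibitem[S]{S} E. Stade, \emph{Archimedean $L$-factors on $GL(n)\times GL(n)$ and generalized Barnes integrals}, Israel J. Math. 127 (2002).

\end{thebibliography}
\end{document}
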